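# Radiationless transport of solitons of any subcritical power in networks induced by Bessel beams

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that networks written by mutually incoherent Bessel beams in a Kerr medium can guide solitons of every power below the collapse threshold. A straight array carries stable solitons with exactly zero radiation, at every tilt, when its spacing is below a sharp threshold. At or above the threshold no tilted soliton moves rigidly. Below it, a three-row wire with $N$ sites guides a soliton along any smooth closed route without self-crossings, with losses $O(N^{-1}\ln N)$. In a single-row ring the losses stay exponentially small in $N$ over a number of turns proportional to $N$.

## 1. Introduction

Chains of coupled waveguides can route solitons through two-dimensional circuits, and their bending losses can be lowered by engineering the corner sites [1]. Xu, Kartashov, and Torner [2] proposed writing such circuits with incoherent Bessel beams, which makes them reconfigurable (see also the review [3]). In their simulations, broad solitons of power $U=0.8$ followed lines, bends, and rings, and lost less than 4% at the bends. Narrow, high-power solitons radiated and were trapped.

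The obstacle is the periodic Peierls-Nabarro potential of the array. Nonlocal [4] and saturable [5] responses weaken it. Saturable lattices admit radiationless motion at isolated velocities, whereas small-amplitude solitons of the cubic lattice radiate at all velocities [6,7]. Special lattices without this potential need intersite nonlinear terms [8]. It also affects topological edge solitons [9], and Thouless pumping [10] requires longitudinal modulation.

For continuous curved guides there are numerical studies of solitons [11], inverse-engineered bends for matter waves [12], and a rigorous one-dimensional reduction for thin guides with hard walls [13]. These results do not cover Bessel networks. The intensity of a Bessel beam oscillates and decays only as the inverse distance, so every part of the network acts on every other part.

In this paper we remove the restriction to broad solitons within the model of Ref. [2], and prove loss bounds for lines, general routes, and rings. The starting point is that the intensity of a Bessel beam has a bounded spatial spectrum. This is the cutoff familiar from incoherent imaging [14], and incoherent superpositions are also used to synthesize light sheets [15]. Our dynamical argument adapts the modulated-energy method of Bronski and Jerrard [16]. As in Ref. [17], which treats a small soliton in a smooth potential, we assume neither uniqueness nor nondegeneracy of the soliton. Here the potential varies on the scale of the soliton itself.

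## 2. Model

With $x=(\eta,\zeta)$, the field obeys

$$i\partial_\xi q=-\tfrac12\Delta q-|q|^2q-Vq,\qquad V=p\sum_nF(x-x_n),\qquad F(x)=J_0^2(\kappa|x|).\tag{1}$$

Here $p>0$, and $\kappa=(2b_{\rm lin})^{1/2}$ in the notation of Ref. [2]. The power $U=\|q\|^2=\int|q|^2$ and the Hamiltonian

$$H_V[q]=\int\left(\tfrac12|\nabla q|^2-V|q|^2-\tfrac12|q|^4\right)$$

are conserved. The sharp Gagliardo-Nirenberg inequality [18] reads

$$\int|f|^4\le U_T^{-1}\|f\|^2\|\nabla f\|^2,\tag{2}$$

where $U_T\approx5.85$ is the Townes power. We fix any $0<U<U_T$. Finite-energy solutions are then global for the potentials used below [19]. Positive constants $c,C$ may depend on the fixed parameters and on the shape of the route, but not on $N$ or $\xi$.

The current $j={\rm Im}(\bar q\nabla q)$ satisfies $\partial_\xi|q|^2=-{\rm div}\,j$. For a smooth, compactly supported vector field $a$,

$$\frac{d}{d\xi}\int a\cdot j=\int\Big[\sum_{i,l}\partial_ia_l\,{\rm Re}(\partial_i\bar q\,\partial_lq)-\tfrac12|q|^4{\rm div}\,a+|q|^2\big(a\cdot\nabla V-\tfrac14\Delta\,{\rm div}\,a\big)\Big].\tag{3}$$

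Neumann's formula $J_0^2(z)=\frac2\pi\int_0^{\pi/2}J_0(2z\sin\varphi)\,d\varphi$ [20] gives

$$F(x)=\int_{|k|<2\kappa}\frac{e^{ik\cdot x}\,d^2k}{\pi^2|k|(4\kappa^2-|k|^2)^{1/2}}.\tag{4}$$

The weight in this integral has total mass one.

To measure radiation from a soliton centered at $X$, we use

$$T(\ell)=\int_{|x-X|>\ell}e[q],\qquad e[q]=|\nabla q|^2+|q|^2+|q|^4.$$

In a bound $T(\ell)\le C(e^{-c\ell}+D)$, valid for all $\ell\ge0$, the first term accounts for the soliton's own tail. The second bounds everything that has left the soliton, including reflected light that remains in the network. Our main tool derives such a bound from energy alone. It makes Lions' subadditivity argument [21] quantitative by the hole-filling iteration of elliptic theory.

**Lemma 1.** *Let $|a|\le M$, $Q\ge-M$, and*

$$L[f]=\int\left(\tfrac12|\nabla f|^2-a\cdot j[f]+Q|f|^2\right),\qquad G[f]=L[f]-\tfrac12\int|f|^4.$$

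*Let $L_*$ be the infimum of $L$ at unit power and $G_*$ the infimum of $G$ at power $U$. Suppose that $\|q\|^2=U$ and $G[q]\le\min(M,\,L_*U-1/M)$. Then $\int(e[q]+(Q+M)|q|^2)\le C$, and there is a point $X$ such that*

$$\int_{|x-X|<1}|q|^2\ge c,\qquad T(\ell)\le C(e^{-c\ell}+D),\qquad D=G[q]-G_*.\tag{5}$$

*The constants depend only on $M$ and $U$.*

*Proof.* By (2), a field of power $m\le U$ satisfies

$$G[f]\ge c\|\nabla f\|^2+\int(Q+M)|f|^2-Cm.\tag{6}$$

This gives the first assertion and $|G_*|\le C$.

Next, $\frac12\int|q|^4=L[q]-G[q]\ge1/M$. Tile the plane by unit squares $S$ and sum the inequalities $\int_S|q|^4\le C\|q\|^2_{L^2(S)}\|q\|^2_{H^1(S)}$. Some square must have $\int_S|q|^2\ge c$, and hence $\int_S|q|^4\ge c^2$. Let $X$ be its center.

For $\ell\ge1$, choose cutoffs with uniformly bounded gradients such that $\theta_1^2+\theta_2^2=1$, $\theta_1=1$ for $|x-X|\le\ell$, and $\theta_1=0$ for $|x-X|\ge\ell+1$. Let $f_i=\theta_iq$ have power $m_i$. Expansion gives

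$$G[f_1]+G[f_2]-G[q]=\int\Big(\tfrac12\sum_i|\nabla\theta_i|^2|q|^2+\theta_1^2\theta_2^2|q|^4\Big)\le C[T(\ell)-T(\ell+1)].\tag{7}$$

For any $f$ of power $0<m\le U$, the inequality $G[(U/m)^{1/2}f]\ge G_*$ can be rewritten as

$$\tilde G[f]:=G[f]-\frac mUG_*\ge\frac{U-m}{2m}\int|f|^4\ge0.$$

Thus $\tilde G[f_1]\ge cm_2$ and $\tilde G[f_2]\ge0$. By (6), also $\tilde G[f_2]\ge c\|\nabla f_2\|^2-Cm_2$. Combining these with (2) and (7),

$$T(\ell+1)\le C\|f_2\|_{H^1}^2\le C(\tilde G[f_1]+\tilde G[f_2])\le C[D+T(\ell)-T(\ell+1)].$$

Therefore $T(\ell+1)\le\frac C{1+C}[T(\ell)+D]$, and iteration proves (5). ∎

Now consider a straight channel with a smooth profile $W(\zeta)\le0$ that tends to $-\infty$ as $|\zeta|\to\infty$. Let $\lambda$ be the lowest eigenvalue of $-\frac12\partial_\zeta^2-W$, and let $I$ be the infimum of $H_W$ at power $U$. We call the minimizers ground states.

**Lemma 2.** *One has $I<\lambda U$. After translations in $\eta$, every minimizing sequence has a subsequence converging in $H^1$ to a ground state. Ground states satisfy $T(\ell)\le Ce^{-c\ell}$ and $\int j_\eta=0$, and a real one exists.*

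*Proof.* Take the lowest transverse mode times $t^{1/2}\psi(t\eta)$, with $\psi$ a bump function, normalized to power $U$. Its energy is $\lambda U+Ct^2-ct$, which is below $\lambda U$ for small $t$.

Lemma 1 therefore applies to minimizing sequences. The $\zeta$ coordinate of $X$ is bounded because $\int|W||q|^2$ is bounded. After translation, (5) and Rellich's theorem give a subsequence converging in $L^2\cap L^4$. By lower semicontinuity, the limit is a minimizer and the gradient norms converge.

The tail bound is (5) with $D=0$. If $\int j_\eta\ne0$, a small phase tilt would lower the energy. The modulus of a minimizer is again a minimizer. ∎

## 3. Discussion

We begin with the *line* network $x_n=(nd,0)$. The sum in (1) then contains a divergent constant, which affects only the overall phase. We remove it by defining

$$V_\infty(x)=p\lim_{M\to\infty}\sum_{|n|\le M}[F(x-x_n)-F(x_n)].$$

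Set $A=2p/(\pi\kappa d)$ and

$$W_1(\zeta)=-A\int_0^{\pi/2}\frac{1-\cos(2\kappa\zeta\sin\varphi)}{\sin\varphi}\,d\varphi=-A\ln(1+|\zeta|)+O(1).$$

**Theorem 1.** *(a) If $d<\pi/\kappa$, then $V_\infty=W_1(\zeta)$. For every $0<U<U_T$ and every real $\alpha$, Eq. (1) has the radiationless solution*

$$q=w(\eta-\alpha\xi,\zeta)\exp[i\alpha\eta+i(b-\alpha^2/2)\xi],\tag{8}$$

*where $w$ is a ground state and $b$ is its propagation constant. This family is stable. If an input of power $U$ has $H_{W_1}[e^{-i\alpha\eta}q]=I+D$ with $D$ small, then (5) holds for all $\xi$, and the $H^1$ distance to the family tends to zero with $D$, uniformly in $\xi$.*

*(b) If $d\ge\pi/\kappa$, there is no nonzero classical solution $e^{i\theta(\xi)}w(\eta-\alpha\xi,\zeta)$ with $\alpha\ne0$, even for complex $w$.*

*Proof.* By (4), the partial sum equals $\int f_x(k_1)\sum_{|n|\le M}e^{-ink_1d}\,dk_1$. Here $f_x=0$ for $|k_1|>2\kappa$, and otherwise

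$$f_x(k_1)=\frac1{\pi^2}\int_{-\pi/2}^{\pi/2}\frac{\cos k_1\eta\,\cos k_2\zeta-1}{|k|}\,d\varphi,\qquad k_2=(4\kappa^2-k_1^2)^{1/2}\sin\varphi.$$

The integrand is Lipschitz in $k$, so $f_x$ is Hölder continuous on $[-2\kappa,2\kappa]$. Dini's test for the Dirichlet kernel gives

$$V_\infty(x)=\frac{2\pi p}d\sum_{l\in\mathbb Z}f_x(2\pi l/d),\tag{9}$$

with half weight for terms at $\pm2\kappa$.

If $d<\pi/\kappa$, only $l=0$ survives, and this term is $W_1$. Lemma 2 and Galilean invariance give (8). The quantity $H_{W_1}[e^{-i\alpha\eta}q]=H_{W_1}[q]-\alpha\int j_\eta+\alpha^2U/2$ is conserved. Lemmas 1 and 2 then give stability, as in Ref. [22].

If $d\ge\pi/\kappa$, Eq. (9) gives

$$V_\infty(\eta,0)={\rm const}+2A\sum_{1\le l\le\kappa d/\pi}K\!\left(1-\frac{\pi^2l^2}{\kappa^2d^2}\right)\cos\frac{2\pi l\eta}d,\tag{10}$$

with the same half-weight convention. Here $K(m)\ge\pi/2$ is the complete elliptic integral with parameter $m$. The first harmonic of $V_\infty$ is thus nonzero at $\zeta=0$, and it is analytic in $\zeta$.

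For a rigidly moving solution, (1) shows that $[\theta'(\xi)-V_\infty(\eta+\alpha\xi,\zeta)]w(\eta,\zeta)$ is independent of $\xi$. Compare two points with the same $\zeta$ in a disc where $w\ne0$. For all small $t$, the difference $V_\infty(\eta+t,\zeta)-V_\infty(\eta,\zeta)$ is then constant in $\eta$, and by periodicity it is zero. The first harmonic therefore vanishes on an interval of $\zeta$, a contradiction. ∎

The threshold is 1.3 times the radius of the first dark ring, a distance at which two isolated beams are well resolved. For $b_{\rm lin}=10$ it equals $0.702$. At the values $d=1$, $p=15$ of Ref. [2], Eq. (10) gives a peak-to-peak modulation of about 16. At $d=0.7$ the modulation is exactly zero.

We next consider *routes with arbitrary bends*. Let $\gamma(\sigma)$ be a smooth simple closed curve of length $2\pi$, parametrized by arc length, with tangent $\tau$, normal $\mathbf n$, and curvature $\beta$. An open route can be treated by closing it. Put

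$$\varepsilon=\frac{2\pi}{Nd},\qquad\varepsilon'=\varepsilon\ln\frac1\varepsilon,\qquad\Gamma(s)=\frac{\gamma(\varepsilon s)}\varepsilon,\qquad\sigma=\varepsilon s.$$

For a small fixed $\delta$, we use coordinates $x=\Gamma(s)+u\mathbf n$ in the tube $|u|\le3\delta/\varepsilon$. The area element is $h\,ds\,du$, where $h=1-\varepsilon\beta u$.

On a curved route, the rings of distant beams project ripples onto the wire. We cancel them with binomial weights, as in antenna arrays. At each of the $N$ sites $\Gamma(nd)$, place four incoherent beams of depth $p/4$: two on the curve and one on each side, at normal distance $\pi/2\kappa$. The rows have offsets $u_0=0$, $u_{\pm1}=\pm\pi/2\kappa$ and weights $c_0=\frac12$, $c_{\pm1}=\frac14$. The corresponding straight profile is $W(u)=\sum_jc_jW_1(u-u_j)$.

The nonoscillating tails cannot be canceled in this way. They produce the potential

$$\Phi(\sigma)=\frac A2\int_{-\pi}^{\pi}\left(\frac1{|\gamma(\sigma+\theta)-\gamma(\sigma)|}-\frac1{|\theta|}\right)d\theta.\tag{11}$$

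**Theorem 2.** *Fix $d<\pi/\kappa$, $0<U<U_T$, a real $\alpha$, and $t_0>0$. Let $w$ be a real ground state of $W$. Launch $w(s,u)e^{i\alpha s}$, smoothly cut off at distance $\varepsilon^{-1/2}$ from $\Gamma(0)$ and normalized to power $U$. Let $\sigma_*(t)$ solve*

$$\ddot\sigma_*=\Phi'(\sigma_*),\qquad\sigma_*(0)=0,\qquad\dot\sigma_*(0)=\alpha.$$

*For large $N$ and every $0\le\xi\le t_0/\varepsilon$, there is a center $X=\gamma(\sigma_X)/\varepsilon$ such that*

$$T(\ell)\le C\left(e^{-c\ell}+\frac{\ln N}N\right)\ \text{ for all }\ell\ge0,\qquad|\sigma_X-\sigma_*(\varepsilon\xi)|\le C\frac{\ln N}N.\tag{12}$$

*The field around $X$, written in the coordinates $(s,u)$ with its tilt removed, approaches the set of ground states in $H^1$ as $N\to\infty$, uniformly in $\xi$.*

Since $\dot\sigma_*^2/2-\Phi(\sigma_*)$ is constant, the soliton travels the whole route if $\alpha^2>2[\Phi(0)-\min\Phi]$. Any nonzero tilt meets this condition when $p$ is small enough. If $\sigma_*$ reaches a turning point, the soliton is reflected with the same loss bound.

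We first determine the induced index profile.

**Lemma 3.** *There is a constant $\Lambda=A\ln(1/\varepsilon)+O(1)$ such that, in the tube,*

$$V=\Lambda+\Phi(\sigma)+W(u)+O(\omega_0),\qquad\partial_sV=\varepsilon\Phi'(\sigma)+O(\varepsilon\omega_0),$$

*where $\omega_0=\min\{1,\varepsilon'(1+|u|)\}$. At distances greater than $\delta/\varepsilon$ from $\Gamma$, one has $0\le V\le C$.*

*Proof.* The last assertion holds because each beam contributes $O(\varepsilon)$ there.

*(i) Replacing the sum by an integral.* Insert (4) into $V$ and apply Poisson summation over the sites. The $l$th term is an integral over a period with phase $k\cdot\Gamma(s')+2\pi ls'/d$. For $l\ne0$, the derivative of this phase has modulus at least $2\pi|l|/d-2\kappa\ge c|l|$. This derivative and the amplitude $\sum_jc_je^{-iu_jk\cdot\mathbf n}$ are smooth functions of $\varepsilon s'$, so each integration by parts gains a factor $C\varepsilon/|l|$. Four integrations give

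$$V=\frac pd\int_{-\pi/\varepsilon}^{\pi/\varepsilon}F_3(y)\,dz+O(\varepsilon^3),\qquad F_3(y)=\sum_jc_jF(y_1,y_2-u_j),$$

and the gradient of the error is also $O(\varepsilon^3)$. Here $y_1,y_2$ are the components of $x-\Gamma(s+z)$ along the tangent and normal at $s+z$.

We can write $y=\varepsilon^{-1}Y(\sigma,\varepsilon z,\varepsilon u)$, where $Y$ is smooth and $Y(\sigma,\theta,\upsilon)=(-\theta,\upsilon)+O(\theta^2+\upsilon^2)$. Since the curve is simple, $|y|$ is comparable to $|z|+|u|$. Hence

$$y=(-z,u)+O(\varepsilon|y|^2),\qquad\partial_sy=O(\varepsilon^2|y|^2).\tag{13}$$

Put $r=|y|$ and $(\nu,\mu)=y/r$. The Frenet equations, with $\beta$ evaluated at $\sigma+\varepsilon z$, give

$$\partial_zy=(-1,0)+\varepsilon\beta\,(y_2,-y_1),\qquad\partial_zr=-\nu.\tag{14}$$

*(ii) Removing the ripples.* Write $\langle y\rangle=(1+r^2)^{1/2}$. Let $S^m$ be the class of smooth functions whose derivatives of each order $i\ge0$ are $O(\langle y\rangle^{m-i})$. For large $r$, Hankel's expansion [20] gives

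$$F=\frac1{\pi\kappa r}+S^{-3}+{\rm Re}\Big[e^{2i\kappa r}\Big(\frac{a_1}r+\frac{a_2}{r^2}+S^{-3}\Big)\Big]$$

with constants $a_1,a_2$. Also, $|(y_1,y_2-u_j)|=r-u_j\mu+u_j^2\nu^2/2r+S^{-2}$. Up to $S^{-3}$, the amplitude of $e^{2i\kappa r}$ in $F_3$ is therefore

$$\sum_jc_je^{-2i\kappa u_j\mu}\left[\frac{a_1}r+\frac{a_2+a_1u_j\mu+i\kappa a_1u_j^2\nu^2}{r^2}\right].$$

For our rows, $\sum c_je^{-2i\kappa u_j\mu}=\cos^2(\pi\mu/2)$, and $\sum c_ju_je^{-2i\kappa u_j\mu}$ is a multiple of $\sin\pi\mu$. As $\nu^2=1-\mu^2$, these are smooth multiples of $\nu^4$ and $\nu^2$, respectively. Using $\sum c_ju_j=0$ in the nonoscillating part, we obtain

$$F_3=\frac1{\pi\kappa\langle y\rangle}+B_0+{\rm Re}\big[e^{2i\kappa r}(\nu^4B_1+\nu^2B_2+B_3)\big].\tag{15}$$

Here $B_0\in S^{-3}$, and for $i\ge1$ the function $B_i\in S^{-i}$ vanishes near $y=0$.

By (14), $\nu e^{2i\kappa r}=-(2i\kappa)^{-1}\partial_ze^{2i\kappa r}$. Integrate the $B_1$ term by parts twice and the $B_2$ term once. Periodicity removes the boundary terms. By (14), each differentiation either lowers the order by one or supplies a factor $\varepsilon$. Thus

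$$\int\Big(F_3-\frac1{\pi\kappa\langle y\rangle}\Big)dz=\int\big[E_0(y)+\varepsilon E_1(\sigma+\varepsilon z,y)+\varepsilon^2E_2(\sigma+\varepsilon z,y)\big]dz,\tag{16}$$

where $E_i$ and its first derivatives are $O(\langle y\rangle^{i-3})$. The function $E_0$ does not depend on the curve.

By (13) and $\varepsilon\langle y\rangle\le C$, the last integrand differs from $E_0(-z,u)$ by $O(\varepsilon/\langle y\rangle)$. Its $s$ derivative is $O(\varepsilon^2/\langle y\rangle)$. Hence (16) equals its straight-line value $\int_{\mathbb R}E_0(-z,u)\,dz$ up to $O(\varepsilon')$, and its $s$ derivative is $O(\varepsilon\varepsilon')$.

The calculation leading to (9), with the sum replaced by an integral, retains only the $l=0$ term. Since $\int_{\mathbb R}[(1+u^2+z^2)^{-1/2}-(1+z^2)^{-1/2}]\,dz=-\ln(1+u^2)$, it follows that

$$\frac pd\int_{\mathbb R}E_0(-z,u)\,dz=W(u)+\frac A2\ln(1+u^2)+{\rm const}.\tag{17}$$

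*(iii) The long-range term.* Put $\theta=\varepsilon z$, $\upsilon=\varepsilon u$, $\varrho_0^2=\varepsilon^2+\upsilon^2$, and $\varrho^2=\varrho_0^2+\theta^2$. Then

$$\int\frac{dz}{\langle y\rangle}=2\,{\rm arsinh}\frac\pi{\varrho_0}+\int_{-\pi}^\pi\Psi\,d\theta,\qquad\Psi=(\varepsilon^2+|Y|^2)^{-1/2}-\varrho^{-1}.$$

The first term is independent of $s$ and equals $2\ln(2\pi/\varepsilon)-\ln(1+u^2)+O(\varrho_0^2)$.

The smooth function $|Y|^2-\theta^2-\upsilon^2$ vanishes to third order at $\theta=\upsilon=0$. Therefore $\Psi$ and $\partial_\sigma\Psi$ are bounded, and their derivatives in the independent variables $(\upsilon,\varepsilon)$ are $O(1/\varrho)$. Setting $\upsilon=\varepsilon=0$ changes each by at most $C\min(1,\varrho_0/|\theta|)$. The integral of this error is $O(\varrho_0\ln(2/\varrho_0))=O(\omega_0)$.

At $\upsilon=\varepsilon=0$ we have $\frac A2\int\Psi\,d\theta=\Phi$. Since $p/(\pi\kappa d)=A/2$, adding (17) proves the lemma. ∎

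*Proof of Theorem 2.* Let $0\le\chi\le1$ be a smooth function of $\varepsilon u$, equal to one for $|u|\le\delta/\varepsilon$ and zero for $|u|\ge2\delta/\varepsilon$. Define

$$a=\chi h\tau,\qquad P=\int a\cdot j,\qquad Q=\Lambda+\chi\Phi-V,$$

so that $a\cdot\nabla=\chi\partial_s$. By Lemma 3,

$$Q\ge A\ln\big(1+\min\{{\rm dist}(x,\Gamma),1/\varepsilon\}\big)-C.\tag{18}$$

For $v$ in a bounded interval, we use the comoving energy

$$G_v[f]=\int\left(\tfrac12|\nabla f|^2-v\,a\cdot j[f]+(Q+\tfrac12v^2)|f|^2-\tfrac12|f|^4\right).$$

It has the form required in Lemma 1, and we denote its quadratic part by $L_v$. For $X\in\Gamma$, put $\omega=\min\{1,\varepsilon'(1+|x-X|)\}$, so that $\omega\ge\omega_0$.

*Step 1: straightening.* Where $\chi=1$, the density of $L_v$ is

$$\frac{|\partial_sf-ivh^2f|^2}{2h^2}+\tfrac12|\partial_uf|^2+\big[Q+\tfrac12v^2(1-h^2)\big]|f|^2.\tag{19}$$

Let $f$ be supported within distance $\varepsilon^{-1/2}+1$ of $X$, and regard $g=e^{-ivs}f$ as a function on the flat $(s,u)$ plane. On this support, $|Q+W|+|h-1|(1+|W|)\le C\omega$. Hence

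$$|G_v[f]-H_W[g]|+\big|\|f\|^2-\|g\|^2\big|\le C\int\omega\,e[f].\tag{20}$$

By (7), (20), and the exponential decay of $w$, the input satisfies $G_\alpha[q(0)]\le I+C\varepsilon'$. It also has $P(0)=\alpha U$.

*Step 2: the linear spectrum.* We claim that $L_*\ge\lambda-o(1)$ as $\varepsilon\to0$. Split $f$ by a quadratic partition of unity that varies between distances $M_1$ and $2M_1$ from $\Gamma$. This changes $L_v$ by at most $CM_1^{-2}\|f\|^2$.

For the inner piece, discard the first term of (19). Since $h\to1$ and $Q\to-W$ uniformly there, its energy is at least $\lambda-o(1)$ times its power. For large fixed $M_1$, (18) bounds the energy of the outer piece below by $\lambda$ times its power. Letting $\varepsilon\to0$ and then $M_1\to\infty$ proves the claim.

Set $D_0=(\lambda U-I)/2>0$. For large $N$, Lemma 1 now applies with uniform constants to every $q$ of power $U$ with $G_v[q]\le I+D_0$. By (18) and the bound on $\int(Q+M)|q|^2$, its center lies within a bounded distance of $\Gamma$. We may thus take $X\in\Gamma$. Integrating (5) over $0<\ell<1/\varepsilon'$ gives

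$$\int\omega\,e[q]\le C(D+\varepsilon').\tag{21}$$

*Step 3: the minimal energy.* For such a $q$, let $f=f_1$ be the inner piece in (7), with $\ell=\varepsilon^{-1/2}$. Equations (6) and (7) give $G_v[f]\le G_v[q]+CT(\ell)$. By (20) and (21),

$$H_W[g]\le G_v[q]+C(D+\varepsilon'),\qquad\big|\|g\|^2-U\big|\le C(D+\varepsilon').\tag{22}$$

If $G_*<I$, choose $q$ with $D\le\varepsilon'$ and normalize $g$ to power $U$. This gives $I\le G_*+C\varepsilon'$. In all cases, therefore, $G_*\ge I-C\varepsilon'$.

*Step 4: propagation.* The conserved quantity $H_V+\Lambda U$ is bounded independently of $N$, and $\Lambda-V\ge-C$. By (2), $\|\nabla q\|\le C$ for all $\xi$. The velocity $v(\xi)=P(\xi)/U$ is thus bounded. Define

$$\mathcal D=G_v[q]-I+C_1\varepsilon'={\rm const}+\int\chi\Phi|q|^2-\frac{P^2}{2U}.$$

By Step 3 we can fix $C_1$ so that $\mathcal D\ge D+\varepsilon'$. By Step 1, $\mathcal D(0)\le C\varepsilon'$. Estimate (21) applies as long as $\mathcal D\le D_0$.

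The field $a$ is a fixed smooth function of $\varepsilon x$. Where $\chi=1$, its symmetrized gradient is $(\partial_sh/h)\,\tau\otimes\tau=O(\varepsilon^2|u|)$. Thus the symmetrized gradient and the divergence are $O(\varepsilon\omega)$ everywhere, and $\Delta\,{\rm div}\,a=O(\varepsilon^3)$. Lemma 3 gives $a\cdot\nabla V=\varepsilon\Phi'(\sigma_X)+O(\varepsilon\omega)$. By (3) and (21),

$$\frac{dP}{d\xi}=\varepsilon U\Phi'(\sigma_X)+O(\varepsilon\mathcal D).\tag{23}$$

For any smooth periodic $\psi(\sigma)$, we have $\nabla(\chi\psi)=\varepsilon\psi'(\sigma_X)a+O(\varepsilon\omega)$. The continuity equation then gives

$$\frac d{d\xi}\int\chi\psi|q|^2=\varepsilon\psi'(\sigma_X)P+O(\varepsilon\mathcal D).\tag{24}$$

Take $\psi=\Phi$. The leading terms of (23) and (24) cancel in $d\mathcal D/d\xi$, leaving $|d\mathcal D/d\xi|\le C\varepsilon\mathcal D$. Hence $\mathcal D\le C\varepsilon'e^{C\varepsilon\xi}$. For large $N$ this stays below $D_0$ up to $\xi=t_0/\varepsilon$, so by continuity it holds on that whole interval. The first bound in (12) follows from (5). The statement about the profile follows from (22) and Lemma 2.

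Finally, let $Z=U^{-1}\int\chi e^{i\sigma}|q|^2=e^{i\sigma_X}+O(\varepsilon')$, and let $\hat\sigma$ be its continuous argument. Equation (23), and (24) with $\psi=e^{i\sigma}$, give, for $t=\varepsilon\xi$,

$$d\hat\sigma/dt=v+O(\varepsilon'),\qquad dv/dt=\Phi'(\hat\sigma)+O(\varepsilon').$$

Since $\hat\sigma(0)=O(\varepsilon)$ and $v(0)=\alpha$, Gronwall's inequality gives the second bound in (12). ∎

The *circular* network of Ref. [2] needs no additional rows, and it admits a much stronger bound.

**Theorem 3.** *Place $N$ equally spaced beams of depth $p$ on a circle of radius $\rho=Nd/2\pi$, with $d<\pi/\kappa$. For every $0<U<U_T$, every real $\alpha$, and all large $N$, there is an input of power $U$ such that*

$$T(\ell)\le C(e^{-c\ell}+e^{-cN})\qquad\text{for all }\ell\ge0,\quad0\le\xi\le cN^2.$$

*The center stays within a bounded distance of a point that moves along the circle with velocity $\alpha+o(1)$.*

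For $\alpha\ne0$, this distance comprises a number of turns proportional to $N$.

*Proof.* Insert the Jacobi-Anger expansion into (4) and sum over the beams. Only the terms containing $J_{lN}(|k|\rho)$, $l\in\mathbb Z$, survive. With $r=|x|$, the term $l=0$ is

$$\bar V(r)=\pi A\rho\int_0^{2\kappa}J_0(kr)J_0(k\rho)\phi(k)\,dk,\qquad\phi=(1-k^2/4\kappa^2)^{-1/2}.$$

Kapteyn's inequality [20] states that $|J_n(nt)|\le e^{-n\vartheta(t)}$ for $0<t<1$, where $\vartheta(t)={\rm arcosh}(1/t)-(1-t^2)^{1/2}$ is positive and decreasing. Since $|k|\rho\le N\kappa d/\pi$, we have everywhere

$$|V-\bar V|+|\nabla(V-\bar V)|\le\frac{2(1+2\kappa)pN}{e^{N\vartheta(\kappa d/\pi)}-1}.\tag{25}$$

Let $u=r-\rho$ with $|u|\le\rho/2$. The range $k<1/\rho$ contributes $O(1)$ to $\bar V$. For $k>1/\rho$,

$$J_0(kr)J_0(k\rho)=\frac{\cos ku+\sin k(r+\rho)}{\pi k(r\rho)^{1/2}}+O((k\rho)^{-2}).$$

The sine integral is bounded and $(\phi-1)/k$ is integrable. Therefore $\bar V=A\ln[\rho/(1+|u|)]+O(1)$.

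In the integral for $\bar V'$, the factor $\rho kJ_1(kr)J_0(k\rho)$ is bounded. For fixed $k>0$ and bounded $u$, it equals $\pi^{-1}[\sin ku-\cos k(r+\rho)]+o(1)$. Dominated convergence and the Riemann-Lebesgue lemma give, uniformly for bounded $u$,

$$\bar V'(\rho+u)\to-A\int_0^{2\kappa}\phi(k)\sin ku\,dk=W_1'(u).$$

Now put $Q=\bar V(\rho)-V$, $W=W_1$, and $\varepsilon=1/\rho$. As before, $V=O(1)$ outside the tube. Thus (18) holds, while $Q+W$ is bounded in the tube and tends to zero uniformly for bounded $u$. Steps 1–3 therefore apply with $\omega$ replaced by a bounded weight that tends to zero for bounded $|x-X|$, and with errors $o(1)$ in place of $\varepsilon'$.

In particular, for $v=\alpha$ we have $G_*=I+o(1)$, and Lemma 1 applies to minimizing sequences. Their centers lie on the circle, so a minimizer exists by the argument of Lemma 2. We take it as the input. By (22) and Lemma 2, its straightened profile approaches the ground states, which carry no momentum. Hence $P(0)=\alpha U+o(1)$.

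Keep $v=\alpha$ fixed. Conservation of $H_V$ and $U$ gives $D(\xi)=-\alpha[P(\xi)-P(0)]$. The field $a$ is now divergence-free and satisfies $a\cdot\nabla\bar V=0$. For $|u|\le\delta\rho$ it is a rigid rotation, so its symmetrized gradient vanishes there. While $D\le D_0/2$, Eqs. (3), (5), and (25) give

$$|dP/d\xi|\le C\varepsilon T(\delta\rho)+C\varepsilon e^{-cN}\le C\varepsilon\big(|P-P(0)|+e^{-cN}\big).$$

Thus $|P-P(0)|\le e^{C\varepsilon\xi-cN}$. This stays exponentially small for $\xi$ up to a sufficiently small multiple of $N^2$, and (5) gives the bound on $T$.

The derivation of (24) needs only the weight $\min\{1,\varepsilon|x-X|\}$. It now gives $\hat\sigma=\sigma_X+O(\varepsilon)$ and $\rho\,d\hat\sigma/d\xi=P/U+O(\varepsilon)=\alpha+o(1)$. ∎

## 4. Concluding remarks

The trapping of high-power solitons in Bessel networks can be removed without changing the nonlinearity or modulating the network along $\xi$. For spacings below $\pi/\kappa$, solitons of every power below $U_T$ travel with no loss along lines, with exponentially small loss around rings, and with loss $O(N^{-1}\ln N)$ along any smooth route without self-crossings. The networks are still made of identical zero-order beams that can be switched individually.

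Theorems 2 and 3 are asymptotic. We have not evaluated their constants, and we do not claim that these are uniform as $U\to0$, $U\to U_T$, or $d\to\pi/\kappa$. Bends may turn through any angle, but they must be rounded over many sites. Single-site corners, crossings, and the multicore couplers of Ref. [2] are not covered.

**References and links**

1. D. N. Christodoulides and E. D. Eugenieva, Phys. Rev. Lett. **87**, 233901 (2001); Opt. Lett. **26**, 1876 (2001).
2. Z. Xu, Y. V. Kartashov, and L. Torner, "Reconfigurable soliton networks optically-induced by arrays of nondiffracting Bessel beams," arXiv:nlin/0501039.
3. Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Prog. Opt. **52**, 63 (2009).
4. Z. Xu, Y. V. Kartashov, and L. Torner, "Soliton mobility in nonlocal optical lattices," arXiv:nlin/0509025.
5. R. A. Vicencio and M. Johansson, "Discrete soliton mobility in two-dimensional waveguide arrays with saturable nonlinearity," arXiv:nlin/0511003.
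6. T. R. O. Melvin et al., "Radiationless travelling waves in saturable nonlinear Schrödinger lattices," arXiv:nlin/0603071.
7. O. F. Oxtoby and I. V. Barashenkov, "Moving solitons in the discrete nonlinear Schrödinger equation," arXiv:nlin/0610059.
8. M. J. Ablowitz and J. F. Ladik, J. Math. Phys. **17**, 1011 (1976); S. V. Dmitriev et al., arXiv:nlin/0603047.
9. M. J. Ablowitz et al., "Peierls-Nabarro barrier effect in nonlinear Floquet topological insulators," arXiv:2106.08483.
10. M. Jürgensen, S. Mukherjee, and M. C. Rechtsman, Nature **596**, 63 (2021).
11. Y. V. Kartashov, A. Szameit, R. Keil, V. A. Vysloukh, and L. Torner, "Solitons in geometric potentials," arXiv:1108.1866.
12. F. Impens, R. Duboscq, and D. Guéry-Odelin, Phys. Rev. Lett. **124**, 250403 (2020).
13. F. Méhats and N. Raymond, "Strong confinement limit for the nonlinear Schrödinger equation constrained on a curve," arXiv:1412.1049.
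14. J. W. Goodman, *Introduction to Fourier Optics* (McGraw-Hill, 1968), Ch. 6.
15. B.-J. Chang et al., "Universal light-sheet generation with field synthesis," Nat. Methods **16**, 235 (2019).
16. J. C. Bronski and R. L. Jerrard, Math. Res. Lett. **7**, 329 (2000).
17. V. Benci, M. Ghimenti, and A. M. Micheletti, "On the dynamics of solitons in the nonlinear Schroedinger equation," arXiv:1104.3989.
18. M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).
19. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
20. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944).
21. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).
22. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
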